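# A quasiconformal diffeomorphism of the Heisenberg group that cannot be factored

Claude

*Autonomous unpublished manuscript*

The Heisenberg group $\mathbb H$ is $\mathbb R^2\times\mathbb R$ with the product $(z,t)(z',t')=(z+z',\,t+t'+\frac12\det(z,z'))$. It carries the dilations $\delta_r(z,t)=(rz,r^2t)$, the projection $\pi(z,t)=z$, and the Carnot–Carathéodory metric defined by the fields $X_1=\partial_{z_1}-\frac{z_2}{2}\partial_t$ and $X_2=\partial_{z_2}+\frac{z_1}{2}\partial_t$. A homeomorphism $k$ is *quasiconformal* if it sends infinitesimal balls to sets of uniformly bounded eccentricity. Its horizontal differential $Dk$, the $2\times2$ matrix with columns $X_1(\pi\circ k)$ and $X_2(\pi\circ k)$, then exists almost everywhere. The *dilatation* $K(k)$ is the essential supremum of the ratio of the singular values of $Dk$, and $k$ is *$K$-quasiconformal* if $K(k)\le K$.

In the plane, the measurable Riemann mapping theorem embeds every orientation-preserving quasiconformal map in a flow, and so factors it into maps of dilatation close to $1$ [AIM]. No such existence theorem is available in $\mathbb H$. There, the main source of quasiconformal maps is the flow method of Korányi and Reimann [KR1, KR2], extended by Austin [A]. Whether every quasiconformal map of $\mathbb H$ embeds in such a flow is recorded as open in the survey of David, Pankka and Tyson [DPT]. Along a flow $(f_t)$, autonomous or not, the dilatation of $f_t\circ f_s^{-1}$ tends to $1$ with $|t-s|$. A positive answer would therefore factor every quasiconformal map into finitely many maps of dilatation arbitrarily close to $1$.

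Factorization has been studied mostly in Riemannian settings. Freedman and He [FH] showed that the logarithmic spiral needs unexpectedly many bi-Lipschitz factors, and He and Liu [HL] found quasiconformal maps of $\mathbb R^n$, $n\ge3$, with no minimal factorization. Positive results hold for $C^1$ diffeomorphisms of spheres [FM] and off sets of small measure [DRS]. Recently, McMillan [Mc] used a topological obstruction to produce maps with no small factorization on certain closed manifolds of dimension at least $5$. We show that in $\mathbb H$ the dilatation cannot always be lowered at all, whatever the number of factors.

**Main Theorem.** *For each $K>1$ there is a $K$-quasiconformal $C^\infty$ diffeomorphism $\Phi$ of $\mathbb H$ such that, in every factorization $\Phi=g_N\circ\cdots\circ g_1$ into quasiconformal homeomorphisms of $\mathbb H$, some factor has dilatation at least $K$. In particular, $\Phi$ does not embed in a quasiconformal flow.*

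Thus the group generated by the $K$-quasiconformal maps grows strictly with $K$.

The proof rests on the idea of Burago and Kleiner [BK] (see also [McM]), in the form used by Cortez and Navas [CN] for repetitive Delone sets. Where a map almost attains its largest stretch, it is almost linear. It then cannot distinguish neighbouring cells of a fine pattern, and patterns can be nested inside one another. The first of these principles also underlies Preiss's differentiability theorem [Pr]. Here the stretch of a segment is replaced by a Grötzsch-type stretch of a box, and cells of alternating density by alternating shears. We also borrow laminates from convex integration [MS] and test functions from the theory of viscosity solutions [CL]. The outcome is that any map of dilatation less than $K$ becomes linear along some sequence of zooms that reproduces $\Phi$. Factors can then be removed one at a time.

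The same construction gives a local statement and a planar one.

**Main Theorem (extended).** *Let $K>1$.*

*(a) There is a $K$-quasiconformal map of $\mathbb H$ that is not, on any neighbourhood of the origin, a finite composition of maps of dilatation less than $K$ between open subsets of $\mathbb H$.*

*(b) There is a $\sqrt K$-bi-Lipschitz, area-preserving $C^\infty$ diffeomorphism of $\mathbb R^2$ that is not a finite composition of area-preserving homeomorphisms with bi-Lipschitz constants less than $\sqrt K$.*

We do not treat higher Heisenberg groups, nor the Euclidean problems without the area constraint.

## I. *Extremal stretching implies almost linearity.*

We use the following standard facts [P, KR2, HKST]. Nothing is assumed about the sign of $\det Dk$.

**(Q1)** Inverses and compositions of quasiconformal maps are quasiconformal, $Dk$ is invertible a.e., and the chain rule holds. For smooth $\omega$, the function $\omega\circ k$ has weak horizontal gradient $(\nabla\omega\circ k)Dk\in L^4_{\rm loc}$, where $\nabla=(X_1,X_2)$. For measurable $G$, one has $|k(G)|=\int_G(\det Dk)^2$.

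**(Q2)** A $K$-quasiconformal map of $\mathbb H$ is quasisymmetric, with control depending only on $K$. A $K$-quasiconformal map of a ball has the same property on a concentric ball smaller by a definite factor.

Let $Q=(-\frac12,\frac12)^2$ and $E=Q\times(-\frac12,\frac12)$. Call $k$ *normalized* if $k(0)=0$ and $|k(E)|=1$. By (Q2), any sequence of normalized $K$-quasiconformal maps subconverges locally uniformly, together with the inverses, to a normalized quasiconformal map.

Let $\mathcal X$ be the space of inner products on $\mathbb R^2$ up to scale. For an invertible matrix $B$, let $[B]$ be the class of $z\mapsto|Bz|^2$. Define $d([B],[C])$ as the logarithm of the ratio of the singular values of $BC^{-1}$. This makes $\mathcal X$ the hyperbolic plane, and its ideal points are the directions of $\mathbb R^2$. The geodesic joining two directions consists of the structures for which they are orthogonal.

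For matrices, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and product. Given $c=[C]$ with $\det C=1$, put
$$S_c(B)=\frac{|BC^{-1}|^{4/3}}{|\det B|^{2/3}}=\big(2\cosh d(c,[B])\big)^{2/3}.$$
We also regard $S_c$ as a function on $\mathcal X$. The *stretch* of $k$ on a bounded open set $G$ is
$$S_c(k,G)=\frac{\big|\int_G Dk\,C^{-1}\big|^{4/3}}{|G|\,|k(G)|^{1/3}}.$$
Hölder's inequality gives
$$S_c(k,G)\le\frac1{|G|}\int_G S_c(Dk).\tag{1}$$

Cut $Q$ into $n^2$ equal squares, called *$n$-squares*. The *$n$-boxes* over the $n$-square with centre $z$ are the sets $(z,j/n^2)\cdot\delta_{1/n}E$, $j\in\mathbb Z$. Up to a null set, the $n$-boxes tile $Q\times\mathbb R$.

**Lemma 1.** *Let $k_n\to k$ be normalized maps of uniformly bounded dilatation.*

*(i) If $G$ is $E$ or a Euclidean ball, then $S_c(k_n,G)\to S_c(k,G)$.*

*(ii) If $S_c(Dk_n)\le v$ a.e. on an open set, then so is $S_c(Dk)$.*

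*(iii) Let $U\subset Q$ be open. Suppose that $S_c(k_n,P)\le v+o(1)$, uniformly over the $n$-boxes $P\subset U\times\mathbb R$. Then $S_c(Dk)\le v$ a.e. on $U\times\mathbb R$.*

*Proof.* By (Q1), $Dk_n$ is bounded in $L^4_{\rm loc}$, so it converges weakly to $Dk$. Also $|k_n(G)|\to|k(G)|$, because $k(\partial G)$ is null. This gives (i). Part (ii) follows from (1), (i) and Lebesgue differentiation.

For (iii), take a ball $G\subset U\times\mathbb R$, and let $G_n$ be the union of the $n$-boxes it contains. Summing over these boxes and using Hölder's inequality,
$$\Big|\int_{G_n}Dk_n\,C^{-1}\Big|\le\big((v+o(1))|G|\big)^{3/4}|k_n(G)|^{1/4}.$$
Since $|G\setminus G_n|\to0$, we get $S_c(k,G)\le v$, and we differentiate again. $\square$

The next lemma describes near equality in (1).

**Lemma 2.** *Fix $v\ge1$ and $\Lambda>0$, and let $\beta\ge0$ be small. Let $k$ be normalized, and let $a$ be a function on $E$ such that*
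$$|a-v|\le\Lambda\beta,\qquad \int_Ea\le v+\Lambda\beta^2,\qquad S_c(Dk)\le a\ \text{ a.e. on }E,\qquad S_c(k,E)\ge v.$$
*Put $B=Dk\,C^{-1}$ and $y=|\det B|^{1/2}$. Then there is a constant matrix $B_0$ with $|B_0|=v^{3/4}$ such that*
$$\int_E\big(|B-B_0|^2+|B-B_0|^3+(y-1)^2\big)=O(\beta^2).$$
*The implied constant depends only on $v$ and $\Lambda$. In particular, $Dk$ is a.e. constant on $E$ if $\beta=0$.*

*Proof.* Put $s=v^{3/4}$ and $x=(a/v)^{1/4}=1+O(\beta)$. We have $\int_Ey^4=1$ and $|B|\le sx^3y$. There is a matrix $U$ with $|U|=1$ and $\int_E\langle B,U\rangle\ge s$. The three functions
$$T_1=|B|-\langle B,U\rangle,\qquad T_2=sx^3y-|B|,\qquad T_3=\tfrac s4(x-y)^2(3x^2+2xy+y^2)$$
are nonnegative, and their sum is $\frac s4(3x^4+y^4)-\langle B,U\rangle$. So each has integral $O(\beta^2)$.

Let $B_0=sU$. Where $y\le2$, the matrix $B$ is bounded, and
$$\big|B-|B|U\big|^2=2|B|T_1,\qquad T_2^2=O(T_2),\qquad (y-1)^2=O(T_3+\beta^2).$$
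Since $|B|-s=s(x^3y-1)-T_2$, the integrand in the statement is $O(T_1+T_2+T_3+\beta^2)$ there. Where $y>2$, the integrand is $O(y^4)$, which is $O(T_3)$. $\square$

## II. *Almost linearity forces neighbouring layers to be equally stretched.*

From now on, $\mathbb B'\subset\mathcal X$ is a closed ball. We let $\mathcal Q$ be the set of normalized quasiconformal maps with $[Dk]\in\mathbb B'$ a.e. It is compact by Lemma 1(ii).

Write $\tau^\perp$ for the rotation of $\tau$ by a right angle, counterclockwise. Given $m\geq 1$, cut $Q$ into $m$ equal vertical strips. Choose a smooth function $0\le\chi_j\le1$ compactly supported in the $j$-th strip, with $\int\chi_j^2\ge1/2m$. Let $\tau_j$ be the unit vector of argument $\pi j/m$, and for $r>0$ set
$$w_j(z)=\chi_j(z)\cos\big(\langle z,\tau_j^\perp\rangle/r\big).$$
Thus each strip is layered in its own direction. Fix also a smooth function $0\le\eta\le1$ compactly supported in $(-\frac12,\frac12)$ with $\int\eta\ge\frac12$, and put $u_j(z,t)=w_j(z)\eta(t)$.

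**Lemma 3.** *For fixed $m$, as $r\to0$ and uniformly in $k\in\mathcal Q$,*
$$\int u_j\,Dk\,\tau_j\to0\qquad\text{and}\qquad\int u_j\,(\det Dk)\,Dk\,\tau_j\to0 .$$

*Proof.* Drop the index $j$, and let $X_\tau$ be the combination of $X_1,X_2$ with coefficients $\tau$. This field annihilates $\langle z,\tau^\perp\rangle$. So the first integral equals
$$-\int\cos(\langle z,\tau^\perp\rangle/r)\,X_\tau(\chi\eta)\;\pi\circ k .$$
It tends to $0$ uniformly, by the Riemann–Lebesgue lemma and the compactness of $\mathcal Q$.

The second limit comes from the Piola identity. Let $\omega=r\chi\eta\sin(\langle z,\tau^\perp\rangle/r)$, so that $\nabla\omega=u\,(\tau^\perp)^T+O(r)$. The function $\omega\circ k^{-1}$ has compact support. By (Q1),
$$0=\int\nabla(\omega\circ k^{-1})=\int\nabla\omega\,(Dk)^{-1}(\det Dk)^2 .$$
The matrix $(Dk)^{-1}(\det Dk)^2$ is bounded in $L^1(E)$, uniformly on $\mathcal Q$. To conclude, use the identity $(\det B)(\tau^\perp)^TB^{-1}=((B\tau)^\perp)^T$. $\square$

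In the Euclidean plane, the two arguments above give the same identity. In $\mathbb H$ they give two different ones, and this is the source of the obstruction.

**Proposition 4.** *Let $\mathcal A\subset\mathbb B'$ be compact, let $\gamma$ be a continuous even function on the unit circle, and let $c\in\mathcal X$, $v\in\mathbb R$, $\Lambda>0$. Assume that for every $m$, all small $\beta>0$, and then all small $r$, there is $k\in\mathcal Q$ such that $S_c(k,E)\ge v$ and, a.e. on $E$,*
$$[Dk]\in\mathcal A,\qquad S_c(Dk)\le a:=v+\beta\sum_j\gamma(\tau_j)w_j+\Lambda\beta^2 .$$
*Then there are $b\in\mathcal A$ with $S_c(b)=v$, and unit vectors $\tau,\tau'$ orthogonal for both $b$ and $c$, such that $\gamma(\tau)=\gamma(\tau')=0$.*

*Proof.* Since $S_c\ge2^{2/3}$, we have $v\geq1$. Fix a large $m$ and a small $\beta\le m^{-2}$. Take $r$ so small that the integrals in Lemma 3, $\int u_j$ and $\sum_j|\int w_j|$ are at most $\beta^2$ in size, and that $\int_Eu_jw_j\ge1/10m$. Implied constants below do not depend on $m$, $\beta$ or $r$.

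Lemma 2 applies. At some point of $E$ we have $B=B_0+O(\beta)$, $y=1+O(\beta)$ and $[BC]\in\mathcal A$. Hence $|\det B_0|=1+O(\beta)$, and $[B_0C]$ lies within $O(\beta)$ of $\mathcal A$.

Fix $j$, and put
$$e=\frac{C\tau_j}{|C\tau_j|},\qquad Z=\int u_j\,(B-B_0).$$
The support of $u_j$ has measure at most $1/m$, so $|Z|=O(\beta m^{-1/2})$.

The first identity of Lemma 3 gives $Ze=O(\beta^2)$. In the second, expand the cubic expression $(\det B)Be$ around $B_0$. Lemma 2 controls the remainder, and we obtain $d{\det}_{B_0}(Z)=O(\beta^2)$. Now
$$d{\det}_{B_0}(Z)=\det(Ze,B_0e^\perp)+\det(B_0e,Ze^\perp).$$
It follows that $Ze^\perp=\kappa B_0e+O(\beta^2)$ for some $\kappa=O(\beta m^{-1/2})$. Therefore
$$\langle B_0,Z\rangle=\kappa\,\langle B_0e,B_0e^\perp\rangle+O(\beta^2).\tag{2}$$

Let $S(B)=|B|^{4/3}|\det B|^{-2/3}$, so that $S_c(Dk)=S(B)$. This quantity is bounded on $E$. Hence it differs from its first-order expansion at $B_0$ by $O(|B-B_0|^2)$. Thus
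$$\int u_jS(B)=dS_{B_0}(Z)+O(\beta^2)=O\big(|\langle B_0,Z\rangle|+\beta^2\big).$$
On the other hand, $a-S(B)$ is nonnegative, and by (1) its integral is $O(\beta^2)$. So
$$\int u_jS(B)=\int u_ja+O(\beta^2)=\beta\gamma(\tau_j)\int_E u_jw_j+O(\beta^2).$$
Combining these two estimates with (2), we find
$$|\gamma(\tau_j)|=O\big(m^{1/2}\,|\langle B_0e,B_0e^\perp\rangle|+m\beta\big).$$

Take an orthogonal pair of eigendirections of $B_0^TB_0$. For each of them, some $j$ makes $e$ lie within $O(1/m)$ of it. For such $j$ we have $\langle B_0e,B_0e^\perp\rangle=O(1/m)$, and hence $\gamma(\tau_j)=O(m^{-1/2})$. Let $m\to\infty$ along a subsequence for which $[B_0C]$ and the two vectors $\tau_j$ converge. Their limits $b,\tau,\tau'$ have the required properties. $\square$

## III. *Construction of the diffeomorphism.*

Fix $K>1$. Let $\mathbb B\subset\mathcal X$ be the open ball with centre $[I]$ and radius $\log K$, and let
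$$\mathcal K=\{A\in SL_2(\mathbb R):[A]\in\mathbb B\}.$$

A *pattern* is a smooth area-preserving diffeomorphism $\sigma$ of $\mathbb R^2$ with compact support in $Q$. It is *$A$-admissible* if $A\,D\sigma(z)\in\mathcal K$ for all $z$. A *copy* of $\sigma$ in a square is its conjugate by the homothety taking $Q$ to that square.

The basic patterns are laminates. For a unit vector $\tau$, let $\Sigma_\tau z=\langle z,\tau^\perp\rangle\tau$. The curves $s\mapsto[A(I+s\Sigma_\tau)]$ are the horocycles centred at the ideal point $\tau$.

**Lemma 5.** *Let $0\le\chi_j\le1$ be finitely many smooth functions with disjoint compact supports in $Q$. Let $\tau_j$ be any unit vectors, define $w_j$ as above, and let $\beta\in\mathbb R$. There are patterns $\sigma_{\beta,r}$ such that, uniformly as $r\to0$,*
$$D\sigma_{\beta,r}=I+\beta\sum_jw_j\Sigma_{\tau_j}+O(r).$$

*Proof.* Consider the Hamiltonian field $\xi$ of $-\beta r^2\sum_jw_j$, with the sign convention for which
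$$\xi=\beta r\chi_j\sin(\langle z,\tau_j^\perp\rangle/r)\,\tau_j+O(r^2)$$
on the support of $\chi_j$. There, $D\xi=\beta w_j\Sigma_{\tau_j}+O(r)$. In unit time a trajectory moves by $O(r)$, and $\langle z,\tau_j^\perp\rangle$ changes by $O(r^2)$. So $D\xi$ is constant up to $O(r)$ along it. Since $\Sigma_\tau^2=0$, the time-one map has the stated derivative. $\square$

Choose a sequence $(\sigma_i)_{i\ge1}$ that is dense, for the uniform topology, among the $I$-admissible patterns. Let $\varphi$ be the copy of $\sigma_i$ on $Q+(i,0)$ for each $i\ge1$, and the identity elsewhere. This is a smooth, area-preserving, $\sqrt K$-bi-Lipschitz diffeomorphism. It fixes $0$ and is not affine.

Every area-preserving $L$-bi-Lipschitz homeomorphism $g$ of $\mathbb R^2$ has an $L$-bi-Lipschitz lift $G$ to $\mathbb H$, with $\pi\circ G=g\circ\pi$ (see [BHT]). Explicitly,
$$G(z,t)=(g(z),\pm t+f(z)),\qquad df=g^*\lambda\mp\lambda,\qquad \lambda=\tfrac12(z_1dz_2-z_2dz_1),$$
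with the sign given by the orientation of $g$. The lift is $L^2$-quasiconformal, and it is smooth if $g$ is. We define $\Phi$ to be a lift of $\varphi$.

The *zooms* of a planar map $\psi$ and of a quasiconformal map $k$, at $p=(z,t)$ and scale $r$, are
$$\psi_{p,r}(w)=\frac{\psi(z+rw)-\psi(z)}r,\qquad k_{p,r}(q)=\delta_\mu\big(k(p)^{-1}k(p\,\delta_rq)\big),$$
where $\mu$ is chosen so that $k_{p,r}$ is normalized. Note that $S_c(k_{p,r},E)=S_c(k,p\,\delta_rE)$.

Throughout §§III–V, we fix a closed ball $\mathbb B'$ with **arbitrary centre $o$ and radius less than $\log K$**. We also fix a quasiconformal map $h$ with $[Dh]\in\mathbb B'$ a.e. Let $\mathcal T$ be the closure, for locally uniform convergence, of the set of pairs
$$(R\,\varphi_{p,r},\ h_{p,r}),\qquad p\in\mathbb H,\quad r>0,\quad R\in SO(2).$$
The set $\mathcal T$ is compact. It is invariant under simultaneous zooms and under rotating the first component. Its second components lie in $\mathcal Q$. Our goal is the following.

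**Proposition 6.** *The set $\mathcal T$ contains a pair $(\varphi,k)$ with $Dk$ a.e. constant.*

Let $\sigma$ be $A$-admissible. A *response* to $(A,\sigma)$ is a map $k$ such that $(\psi,k)\in\mathcal T$ for some $\psi$ with $\psi-A\sigma$ constant on $Q$.

**Lemma 7.** *If $A\in\mathcal K$ and $\sigma$ is $A$-admissible, then $(A,\sigma)$ has a response.*

*Proof.* For $A=I$, this follows from the density of $(\sigma_i)$ and the compactness of $\mathcal T$.

In general, some unit vector $\tau$ satisfies $|A\tau|=1$. Hence $A=R(I+\beta\Sigma_\tau)$ for some rotation $R$ and some $\beta$. Apply Lemma 5 with this single direction and with $\chi(0)=1$. The shears $I+s\Sigma_\tau$ with $|s|\le|\beta|$ lie in $\mathcal K$. So $\sigma_{\beta,r}$ is $I$-admissible for small $r$, and $D\sigma_{\beta,r}(0)\to R^{-1}A$.

Let $\sigma^\varepsilon$ be the copy of $\sigma$ in $\varepsilon Q$. For small $r$, and then small $\varepsilon$, the pattern $\sigma_{\beta,r}\circ\sigma^\varepsilon$ is $I$-admissible, so it has a response. Zoom at the origin at scale $\varepsilon$ and rotate by $R$. Then let $\varepsilon\to0$, and finally $r\to0$. $\square$

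We can now define
$$M_c(A,\sigma)=\max\{S_c(k,E):k\text{ is a response to }(A,\sigma)\},\qquad V_c(A)=\inf_\sigma M_c(A,\sigma),$$
where $\sigma$ ranges over the $A$-admissible patterns. So $V_c(A)$ is the best bound on the stretch that a pattern can impose.

By compactness of $\mathcal T$, the functions $M_c(\cdot,\sigma)$ and $V_c$ are upper semicontinuous. By (1), they are bounded by $\max_{\mathbb B'}S_c$. Since $V_c(RA)=V_c(A)$ for rotations $R$, we regard $V_c$ as a function on $\mathbb B$. It depends continuously on $c$, because
$$S_{c'}(k,E)\le e^{2d(c,c')/3}S_c(k,E).$$

## IV. *Combining patterns.*

We first show that the optimal bound can be imposed while leaving most of $Q$ unused. Let $F\subset Q$ be open and disjoint from the support of $\sigma$. Define $M_c(A,\sigma,F)$ like $M_c(A,\sigma)$, but require $\psi-A\sigma$ to be constant only on $Q\setminus F$.

**Lemma 8.** *For all $A\in\mathcal K$, $c\in\mathcal X$ and $\theta\in[0,1)$,*
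$$f(\theta):=\inf\{M_c(A,\sigma,F):|F|\ge\theta\}=V_c(A).$$

*Proof.* The function $f$ is bounded and nondecreasing, and $f(0)=V_c(A)$. Let $\vartheta:Q\to[0,1)$ be Riemann integrable, let $0\le\theta<\int\vartheta$, and let $\varepsilon>0$. We claim that some $k\in\mathcal Q$ satisfies
$$S_c(k,E)\ge f(\theta),\qquad S_c(Dk)\le f(\vartheta\circ\pi)+\varepsilon\quad\text{a.e. on }E.\tag{3}$$

By monotonicity, we may decrease $\vartheta$ so that it takes constant values $\vartheta_l$ on finitely many rectangles tiling $Q$. For each $l$, choose $(\sigma'_l,F_l)$ with $|F_l|\ge\vartheta_l$ and $M_c(A,\sigma'_l,F_l)<f(\vartheta_l)+\varepsilon$. Put a copy of this pair in each $n$-square contained in the $l$-th rectangle.

For large $n$, the resulting unused set has measure at least $\theta$. So the resulting pair has a response $k_n$ with $S_c(k_n,E)\ge f(\theta)$. The zoom of $k_n$ on an $n$-box over the $l$-th rectangle is a response to $(A,\sigma'_l,F_l)$. By Lemma 1, any limit of $(k_n)$ satisfies (3).

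From (1) and (3), we get $f(\theta)\le\int f(\vartheta)$ whenever $\theta<\int\vartheta$. Taking $\vartheta$ with two values shows that $f$ is convex.

Let $\theta\in(0,1)$ be a point where $f$ has a second-order expansion. With the functions $w_j$ of §II, apply (3) to
$$\vartheta=\theta+\beta^2+\beta\sum_jw_j,\qquad\varepsilon=\beta^2 .$$
For small $r$ we do have $\int\vartheta>\theta$. The hypotheses of Proposition 4 then hold with $\mathcal A=\mathbb B'$, $v=f(\theta)$ and the constant function $\gamma=f'(\theta)$. Hence $f'(\theta)=0$.

This holds for almost every $\theta$, so $f$ is constant on $(0,1)$. Being convex and nondecreasing, it is constant on $[0,1)$. $\square$

**Lemma 9.** *Given $A\in\mathcal K$, $c,c'\in\mathcal X$ and $\varepsilon>0$, there is an $A$-admissible pattern $\sigma$ with*
$$M_c(A,\sigma)<V_c(A)+\varepsilon\qquad\text{and}\qquad M_{c'}(A,\sigma)<V_{c'}(A)+\varepsilon.$$

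*Proof.* Let $\varepsilon'>0$. By Lemma 8, there is $(\sigma',F)$ with $|F|>1-\varepsilon'$ and $M_{c'}(A,\sigma',F)<V_{c'}(A)+\varepsilon'$. Choose also $\sigma''$ with $M_c(A,\sigma'')<V_c(A)+\varepsilon'$. Let $\rho_n$ be obtained from $\sigma'$ by putting a copy of $\sigma''$ in each $n$-square contained in $F$.

Every response to $(A,\rho_n)$ is a response to $(A,\sigma',F)$. This gives the bound for $c'$. By Lemma 1(iii), every limit $k$ of such responses satisfies $S_c(Dk)\le V_c(A)+\varepsilon'$ a.e. over $F$. So (1) yields
$$\limsup_n M_c(A,\rho_n)\le V_c(A)+\varepsilon'+\varepsilon'\max_{\mathbb B'}S_c .$$
Take $\varepsilon'$ small and $n$ large. $\square$

We now nest nearly optimal patterns inside an arbitrary one.

**Proposition 10.** *Let $\sigma$ be $A$-admissible, and let $\Gamma$ be the compact set of values of $A\,D\sigma$. Let $\zeta>V_c$ and $\zeta'>V_{c'}$ be continuous functions on $\Gamma$. Then $(A,\sigma)$ has a response $k$ such that $S_c(k,E)\ge V_c(A)$ and, for a.e. $p\in E$,*
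$$S_c(Dk(p))\le\zeta\big(A\,D\sigma(\pi p)\big),\qquad S_{c'}(Dk(p))\le\zeta'\big(A\,D\sigma(\pi p)\big).$$

*Proof.* By Lemma 9 and upper semicontinuity, $\Gamma$ is covered by finitely many compact sets $W_l$ with the following property. Some pattern $\sigma'_l$ is $A'$-admissible for every $A'\in W_l$, and satisfies
$$M_c(A',\sigma'_l)<\zeta(A'),\qquad M_{c'}(A',\sigma'_l)<\zeta'(A')\qquad(A'\in W_l).$$
In the $n$-square with centre $z$, put a copy of some $\sigma'_l$ for which $A\,D\sigma(z)\in W_l$. Call the resulting pattern $\rho_n$.

The patterns $\sigma\circ\rho_n$ converge uniformly to $\sigma$, and they are $A$-admissible for large $n$. Choose responses $k_n$ to them with $S_c(k_n,E)\ge V_c(A)$. A subsequence converges to a response $k$ to $(A,\sigma)$, and $S_c(k,E)\ge V_c(A)$.

Consider $n$-boxes $P_n$ over squares whose centres converge to a point $z$, all carrying the same $\sigma'_l$. Any limit of the zooms of $k_n$ on $P_n$ is a response to $(A\,D\sigma(z),\sigma'_l)$. Hence
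$$\limsup S_c(k_n,P_n)\le\zeta(A\,D\sigma(z)),$$
and likewise for $c'$. Lemma 1(iii), applied to small discs $U$, gives the pointwise bounds. $\square$

## V. *The optimal stretch is constant.*

**Lemma 11.** *The function $s\mapsto V_c(A(I+s\Sigma_\tau))$ is convex on its interval of definition. Consequently, $V_c$ is continuous on $\mathbb B$.*

*Proof.* Apply Proposition 10 to a laminate $\sigma_{\beta,r}$ with the single direction $\tau$, a nonzero $\chi$ and a small $\beta$. Use (1) and let $r\to0$. Then let $\zeta$ decrease to $V_c$, which is possible by upper semicontinuity. We obtain
$$V_c(A)\le\frac1{2\pi}\int_Q\int_0^{2\pi}V_c\big(A(I+\beta\chi(z)\cos u\;\Sigma_\tau)\big)\,du\,dz .$$
This is a sub-mean inequality along the horocycle, for a symmetric probability measure whose support is a small interval. It holds at every point and persists after subtracting an affine function of $s$. Convexity follows from the maximum principle.

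Any two nearby points of $\mathbb B$ lie on a horocycle that extends a definite length beyond them inside $\mathbb B$. As $V_c$ is bounded, it is locally Lipschitz. $\square$

**Lemma 12.** *Let $c\notin\mathbb B'$ and $c'\in\mathcal X$. Let $\zeta$ be smooth near $x\in\mathbb B$, with $\zeta\ge V_c$, $\zeta(x)=V_c(x)$ and $d\zeta_x\ne0$. Then there is $b\in\mathbb B'$ such that*
$$S_c(b)=V_c(x),\qquad S_{c'}(b)\le V_{c'}(x),$$
*and $x$ lies on the geodesic through $c$ and $b$. Moreover, $d\zeta_x$ vanishes on the direction perpendicular to this geodesic.*

*Proof.* Write $x=[A]$ with $A\in\mathcal K$, and put
$$\gamma(\tau)=\frac d{ds}\Big|_{s=0}\zeta\big([A(I+s\Sigma_\tau)]\big).$$
Take the laminate $\sigma_{\beta,r}$ built from the data of §II. For $r$ small in terms of $m$ and $\beta$,
$$\zeta([A\,D\sigma_{\beta,r}])=V_c(x)+\beta\sum_j\gamma(\tau_j)w_j+O(\beta^2),$$
with a constant independent of $m$.

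Fix $\varepsilon>0$. For small $\beta$, Proposition 10 applies with the majorants $\zeta+\beta^2$ and $V_{c'}(x)+\varepsilon$. It provides the hypotheses of Proposition 4, with
$$v=V_c(x),\qquad\mathcal A=\{b\in\mathbb B':S_{c'}(b)\le V_{c'}(x)+\varepsilon\}.$$
Letting $\varepsilon\to0$, we get $b\in\mathbb B'$ satisfying the two displayed relations of the statement. We also get directions $\tau,\tau'$, orthogonal for both $b$ and $c$, on which $\gamma$ vanishes.

These directions are the endpoints of the geodesic $\ell$ through $b$ and $c$. The nonzero covector $d\zeta_x$ annihilates both horocycles through $x$ centred at these endpoints. So the two horocycles are tangent at $x$. This happens only when $x\in\ell$, and then they are perpendicular to $\ell$. $\square$

Fix a closed ball $\mathbb D\subset\mathcal X$ containing $\mathbb B$ and $\mathbb B'$.

**Lemma 13.** *Let $c\notin\mathbb D$. Then $V_c=v_c(d(c,\cdot))$ for a nondecreasing function $v_c$ that has a second-order expansion almost everywhere. If $v_c(\varrho_1)<v_c(\varrho_2)$, then $v_c'>0$ a.e. to the right of $\varrho_2$.*

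*Proof.* Use polar coordinates $(\varrho,\alpha)$ about $c$. Each circle about $c$ that meets $\mathbb B$ does so in an arc. Suppose that $V_c(\varrho_0,\alpha_0)<V_c(\varrho_0,\alpha_1)$ on such an arc. Reversing the orientation if needed, assume $\alpha_0<\alpha_1$, and pick $\alpha_2>\alpha_1$ on the arc.

Choose a smooth $g$ with $g'>0$ such that $V_c(\varrho_0,\cdot)-g$ is larger at $\alpha_1$ than at $\alpha_0$ and at $\alpha_2$. Fix a thin coordinate rectangle in $\mathbb B$ around $\{\varrho_0\}\times[\alpha_0,\alpha_2]$, with these angular bounds. For large $L$, the function
$$V_c-g(\alpha)-L(\varrho-\varrho_0)^2$$
attains its maximum over the rectangle at an interior point. There, $V_c$ is touched from above by a smooth function with nonzero angular derivative. This contradicts Lemma 12. Hence $V_c$ is radial.

Along a horocycle externally tangent to a circle about $c$, the radius is an even function of the parameter $s$, increasing in $|s|$. By Lemma 11, $V_c$ is convex and even along it near the point of tangency. So $v_c$ is nondecreasing.

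Using horocycles transverse to the circles, we see that locally $v_c$ is a convex function composed with an increasing diffeomorphism. Therefore it has a second-order expansion almost everywhere. Moreover, once its right derivative is positive, it stays positive. $\square$

The next step is the only one that uses the assumption on the radius of $\mathbb B'$.

**Proposition 14.** *There is $c\in\mathcal X$ for which $V_c$ is constant on $\mathbb B$.*

*Proof.* Choose $c\notin\mathbb D$ so that $o$ lies on the segment from $c$ to $[I]$. Since the radius of $\mathbb B'$ is less than $\log K$,
$$\sup_{\mathbb B}d(c,\cdot)>\max_{\mathbb B'}d(c,\cdot).$$

Suppose that $V_c(x_1)<V_c(x_2)$ for two points of $\mathbb B$. Take $c'\ne c$ close to $c$. Then $c'\notin\mathbb D$ and $V_{c'}(x_1)<V_{c'}(x_2)$. Moreover, there is a nonempty open set of points $x\in\mathbb B$ that are farther from $c$, and also from $c'$, than every point of $\mathbb B'\cup\{x_2\}$.

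By Lemma 13, we may choose such an $x$ off the geodesic through $c$ and $c'$, at which both $v_c$ and $v_{c'}$ have second-order expansions with positive derivative. Both $V_c$ and $V_{c'}$ are then touched from above at $x$ by smooth functions with nonzero differential.

Apply Lemma 12 to $(c,c')$ and to $(c',c)$. This gives $b,b'\in\mathbb B'$, lying on the geodesics through $c,x$ and through $c',x$ respectively, with
$$d(c,b')\le d(c,b),\qquad d(c',b)\le d(c',b').\tag{4}$$
The point $c$ is not between $b$ and $x$, because $\mathbb D$ is convex. Also $d(c,b)<d(c,x)$. So $b$ lies on the segment $[c,x)$, and similarly $b'\in[c',x)$.

The two geodesics meet only at $x$, so $b'\notin[c,x]$. The strict triangle inequality and (4) give
$$d(c,b)+d(b,x)=d(c,x)<d(c,b')+d(b',x)\le d(c,b)+d(b',x).$$
Thus $d(b,x)<d(b',x)$. Exchanging the roles of $c$ and $c'$ gives the opposite strict inequality, a contradiction. $\square$

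*Proof of Proposition 6.* Let $V_c\equiv v$, and let $\sigma$ be any $I$-admissible pattern. Apply Proposition 10 with $\zeta=v+\varepsilon$, and let $\varepsilon\to0$. By Lemma 1, we obtain a response $k$ to $(I,\sigma)$ with $S_c(k,E)\ge v$ and $S_c(Dk)\le v$ a.e. on $E$. In particular $v\ge1$. By Lemma 2 with $\beta=0$, the matrix $Dk$ is a.e. constant on $E$.

Let $\varphi_n$ agree with $\varphi$ on the squares $Q+(i,0)$, $1\le i\le n$, and with the identity elsewhere. Put $L=2n+2$, and apply the previous paragraph to $\sigma(z)=\varphi_n(Lz)/L$. Zooming at the origin at scale $1/L$, we get a pair $(\psi_n,k_n)\in\mathcal T$ with $\psi_n=\varphi_n$ on $LQ$ and $Dk_n$ constant on $\delta_LE$. Any limit of these pairs is as required. $\square$

## VI. *Removing the factors one at a time.*

Fix $K'$ with $1\le K'<K$. A *chain of length $N$* is a sequence $h_0,\dots,h_N$ of quasiconformal maps of $\mathbb H$ such that:

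- $Dh_0$ is a.e. constant;
- each $h_i\circ h_{i-1}^{-1}$ is $K'$-quasiconformal;
- $\pi\circ h_N=R\circ\varphi\circ\pi$ for some rotation $R$.

**Proposition 15.** *There is no chain.*

*Proof.* A chain of length $0$ would make $D\varphi$ constant, which it is not. So it suffices to shorten a given chain of length $N\ge1$.

The structure $[Dh_1]$ lies a.e. in the closed ball with centre $[Dh_0]$ and radius $\log K'$. Apply Proposition 6 to $h=h_1$. We get points $p_j$, scales $r_j$ and rotations $R_j$ such that $R_j\varphi_{p_j,r_j}\to\varphi$, while $(h_1)_{p_j,r_j}$ converges to a map with constant differential. Pass to a subsequence along which $R_j$ converges and $(h_i)_{p_j,r_j}\to h_i'$ for every $i\geq1$.

The map $(h_i)_{p_j,r_j}\circ(h_{i-1})_{p_j,r_j}^{-1}$ differs from $h_i\circ h_{i-1}^{-1}$ only by left translations and dilations. So it is $K'$-quasiconformal. By Lemma 1(ii) with $c=[I]$, applied after normalizing, the same holds for $h_i'\circ(h_{i-1}')^{-1}$.

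Finally, $h_N$ preserves volume, so its zooms are normalized by $\mu=1/r_j$. Hence $\pi\circ(h_N)_{p_j,r_j}=R\circ\varphi_{p_j,r_j}\circ\pi$. In the limit, $\pi\circ h_N'$ is a rotation composed with $\varphi\circ\pi$. Thus $h_1',\dots,h_N'$ is a chain of length $N-1$. $\square$

*Proof of the Main Theorem.* Suppose that $\Phi=g_N\circ\cdots\circ g_1$ with $K':=\max_iK(g_i)<K$. The identity and the partial compositions $g_i\circ\cdots\circ g_1$ form a chain, contradicting Proposition 15. A quasiconformal flow ending at $\Phi$ would give such a factorization, by cutting time into short intervals. $\square$

*Proof of the extended Main Theorem.* For (b), take the map $\varphi$. A factorization of $\varphi$ into area-preserving maps with bi-Lipschitz constants less than $\sqrt K$ lifts to a chain.

For (a), choose disjoint discs shrinking to the origin. In the $n$-th disc, put a rescaled copy of the restriction of $\varphi_n$ to the disc of radius $n+1$ about $0$. Extend by the identity. The resulting map $\varphi_*$ is area-preserving and $\sqrt K$-bi-Lipschitz, so it has a $K$-quasiconformal lift $\Phi_*$. There are $p_n\to0$ and $r_n\to0$ with $(\varphi_*)_{p_n,r_n}\to\varphi$.

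Suppose that near the origin $\Phi_*$ is a composition of $K'$-quasiconformal maps, with $K'<K$. By (Q2), the zooms of the partial compositions at $(p_n,r_n)$ are uniformly quasisymmetric on balls exhausting $\mathbb H$. They subconverge to quasisymmetric embeddings of $\mathbb H$ into itself. These embeddings are open and proper, hence onto. Exactly as in the proof of Proposition 15, the limits form a chain, which is impossible. $\square$

**Remark 16.** By compactness, the theorem has a finite form. Given $K'<K$ and $N$, the lift of some $\varphi_n$ is not a composition of $N$ maps that are $K'$-quasiconformal. Our argument gives no estimate for $n$.

## References

[AIM] K. Astala, T. Iwaniec, G. Martin. *Elliptic partial differential equations and quasiconformal mappings in the plane.* Princeton University Press (2009).

[A] A. D. Austin. Logarithmic potentials and quasiconformal flows on the Heisenberg group. arXiv:1701.04163.

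[BHT] Z. M. Balogh, R. Hoefer-Isenegger, J. T. Tyson. Lifts of Lipschitz maps and horizontal fractals in the Heisenberg group. *Ergodic Theory Dynam. Systems* **26** (2006).

[BK] D. Burago, B. Kleiner. Separated nets in Euclidean space and Jacobians of bi-Lipschitz maps. *Geom. Funct. Anal.* **8** (1998).

[CN] M. I. Cortez, A. Navas. Some examples of repetitive, non-rectifiable Delone sets. *Geom. Topol.* **20** (2016).

[CL] M. G. Crandall, P.-L. Lions. Viscosity solutions of Hamilton–Jacobi equations. *Trans. Amer. Math. Soc.* **277** (1983).

[DPT] G. C. David, P. Pankka, J. T. Tyson. The Heinonen–Semmes problems after thirty years. arXiv:2510.19179.

[DRS] G. C. David, M. Romney, R. Schul. Factorization and piecewise affine approximation of bi-Lipschitz mappings on large sets. arXiv:2409.05825.

[FM] A. Fletcher, V. Markovic. Decomposing diffeomorphisms of the sphere. arXiv:1009.3905.

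[FH] M. H. Freedman, Z.-X. He. Factoring the logarithmic spiral. *Invent. Math.* **92** (1988).

[HL] Z.-X. He, J. Liu. Factoring the higher dimensional quasiconformal mappings. *Trans. Amer. Math. Soc.* **372** (2019).

[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson. Sobolev classes of Banach space-valued functions and quasiconformal mappings. *J. Anal. Math.* **85** (2001).

[KR1] A. Korányi, H. M. Reimann. Quasiconformal mappings on the Heisenberg group. *Invent. Math.* **80** (1985).

[KR2] A. Korányi, H. M. Reimann. Foundations for the theory of quasiconformal mappings on the Heisenberg group. *Adv. Math.* **111** (1995).

[Mc] B. B. McMillan. Indecomposable quasiconformal maps of manifolds. arXiv:2605.21894.

[McM] C. T. McMullen. Lipschitz maps and nets in Euclidean space. *Geom. Funct. Anal.* **8** (1998).

[MS] S. Müller, V. Šverák. Convex integration with constraints and applications to phase transitions and partial differential equations. *J. Eur. Math. Soc.* **1** (1999).

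[P] P. Pansu. Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un. *Ann. of Math.* **129** (1989).

[Pr] D. Preiss. Differentiability of Lipschitz functions on Banach spaces. *J. Funct. Anal.* **91** (1990).
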